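\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\medskip\noindent{\it Proof.~}}{\hfill$\blacksquare$\medskip}

\title{An elementary proof of the irreducibility of the commuting variety
of the symmetric pair $(\mathrm{so}_{p+2},\mathrm{so}_{p}\times\mathrm{so}_{2})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a direct proof of a theorem of Sabourin and Yu: the
symmetric pair $(\mathrm{so}_{p+2},\mathrm{so}_{p}\times\mathrm{so}_{2})$,
$p\geq 2$, has an irreducible commuting variety. In suitable coordinates, this
variety consists of the quadruples of vectors of $\mathbb{C}^{p}$ such that
$a\wedge b=c\wedge d$ and $a\cdot b=c\cdot d$. By solving the first equation, we
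show that all the points with $a\neq 0$ lie in the image of a single irreducible
hypersurface. The theorem then follows from the symmetry of the equations in the
four vectors.
\end{abstract}

\noindent 2020 Mathematics Subject Classification~~ 17B20, 14L30

\section{Introduction and notations}\label{intro}

Consider a complex semisimple Lie algebra $\mathfrak{g}$ with an involution, and
write $\mathfrak{k}$ and $\mathfrak{p}$ for the eigenspaces of eigenvalues $1$
and $-1$. The {\it commuting variety} of the symmetric pair
$(\mathfrak{g},\mathfrak{k})$ is
$$
C(\mathfrak{p})=\{(X,Y)\in\mathfrak{p}\times\mathfrak{p} \ ; \ [X,Y]=0\}.
$$
We write $K$ for the connected subgroup of the adjoint group corresponding to
$\mathfrak{k}$, and $\mathfrak{a}$ for a {\it Cartan subspace} of
$\mathfrak{p}$, that is, a subspace which is maximal among the abelian ones made
of semisimple elements. The {\it rank} of the pair is $\dim\mathfrak{a}$.

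By a theorem of Richardson \cite{R}, the commuting pairs in the whole of
$\mathfrak{g}$ form an irreducible variety. For $C(\mathfrak{p})$, the answer
depends on the symmetric pair.
\begin{itemize}
\item[-] Panyushev \cite{P1} obtained irreducibility for pairs of maximal rank,
and found the first reducible examples. The pairs of rank $1$ were treated in
\cite{SY1} and \cite{P2}.
\item[-] Sabourin and Yu \cite[Theorem 5.2]{SY2} proved irreducibility for the
rank $2$ pairs $(\mathrm{so}_{p+2},\mathrm{so}_{p}\times\mathrm{so}_{2})$,
$p\geq 2$.
\item[-] Yakimova \cite{Y} and Panyushev and Yakimova \cite[Section 2]{PY}
shortened this proof and extended it to
$(\mathrm{so}_{p+q},\mathrm{so}_{p}\times\mathrm{so}_{q})$.
\item[-] The determination of the pairs with a reducible commuting variety was
completed by Bulois \cite{B}.
\end{itemize}

The proof in \cite{PY} is the shortest earlier proof of the theorem of Sabourin
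and Yu that we know. Like the original one, it follows Richardson's induction.
One first describes the centralizers of semisimple elements and applies to them
the known results in rank $1$ and in maximal rank. One then shows, from normal
forms of nilpotent elements, that $\mathfrak{p}$-distinguished elements are
even. These last elements are handled with $\mathrm{sl}_{2}$-triples and sheets.

In this paper, we prove the theorem of Sabourin and Yu by solving the equations
of $C(\mathfrak{p})$. There is no induction and no distinction between
semisimple and nilpotent elements. Besides linear algebra, we use two facts
about the Zariski topology: an irreducible polynomial has an irreducible zero
set, and irreducibility passes to images under morphisms, to closures and to
non-empty open subsets.

Throughout, $p\geq 2$ and
$(\mathfrak{g},\mathfrak{k})=(\mathrm{so}_{p+2},\mathrm{so}_{p}\times\mathrm{so}_{2})$.
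We let $V=\mathbb{C}^{p}$ be the space of column vectors, with the symmetric
bilinear form $u\cdot v={}^{t}u\,v$. We identify $\bigwedge^{2}V$ with the space
of skew-symmetric matrices by $u\wedge v=u\,{}^{t}v-v\,{}^{t}u$.

Section~\ref{equations} puts the equations in a symmetric form, and
Section~\ref{family} constructs an irreducible family of solutions. The theorem
is deduced in Section~\ref{irreducibility}, and Section~\ref{remarks} comments
on the scope of the argument.

\section{Equations of the commuting variety}\label{equations}

Let $Z$ be the closed subset of $V^{4}$ consisting of the quadruples $(a,b,c,d)$
such that
\begin{equation}\label{eq}
a\wedge b=c\wedge d \ , \qquad a\cdot b=c\cdot d .
\end{equation}
The coordinates in the following lemma come from the two isotropic lines of
$\mathbb{C}^{2}$. They correspond to the usual splitting of $\mathfrak{p}$ into
two abelian subalgebras, which is also the starting point of \cite{SY2}.

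\begin{lemma}\label{coordinates}
There is a linear isomorphism from $\mathfrak{p}\times\mathfrak{p}$ onto $V^{4}$
which maps $C(\mathfrak{p})$ onto $Z$.
\end{lemma}
\begin{proof}
In the realization of $\mathfrak{g}$ by skew-symmetric matrices, two elements of
$\mathfrak{p}$ and their bracket are
$$
X=\begin{pmatrix}0&A\\-{}^{t}A&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&B\\-{}^{t}B&0\end{pmatrix},
$$
$$
[X,Y]=-\begin{pmatrix}A\,{}^{t}B-B\,{}^{t}A&0\\0&{}^{t}A\,B-{}^{t}B\,A\end{pmatrix},
$$
where $A$ and $B$ are arbitrary $p\times 2$ matrices. If $x_{1},x_{2}$ are the
columns of $A$ and $y_{1},y_{2}$ those of $B$, then $[X,Y]=0$ means that
$$
x_{1}\wedge y_{1}+x_{2}\wedge y_{2}=0 \ , \qquad
x_{1}\cdot y_{2}-x_{2}\cdot y_{1}=0 .
$$
Make the invertible change of variables
$$
a=x_{1}+ix_{2} \ , \quad b=y_{1}-iy_{2} \ , \quad
c=y_{1}+iy_{2} \ , \quad d=x_{1}-ix_{2} .
$$
The lemma follows from the identities
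\begin{align*}
a\wedge b-c\wedge d&=2\,(x_{1}\wedge y_{1}+x_{2}\wedge y_{2}),\\
a\cdot b-c\cdot d&=-2i\,(x_{1}\cdot y_{2}-x_{2}\cdot y_{1}).
\end{align*}
\end{proof}

\section{An irreducible family of commuting pairs}\label{family}

\begin{proposition}\label{open}
The open subset $U_{1}=\{(a,b,c,d)\in Z \ ; \ a\neq 0\}$ of $Z$ is irreducible.
\end{proposition}
\begin{proof}
Let $\Phi:V^{2}\times\mathbb{C}^{5}\rightarrow V^{4}$ be the morphism sending
$(a,w,\alpha,\beta,\gamma,\delta,\lambda)$ to $(a,b,c,d)$, where
$$
b=\lambda a+(\alpha\delta-\beta\gamma)w \ , \qquad
c=\alpha a+\beta w \ , \qquad d=\gamma a+\delta w .
$$
Such a quadruple always satisfies $a\wedge b=c\wedge d$, both sides being equal
to $(\alpha\delta-\beta\gamma)\,a\wedge w$. Moreover, $a\cdot b-c\cdot d$ is the
polynomial
$$
f=(\lambda-\alpha\gamma)(a\cdot a)-2\beta\gamma\,(a\cdot w)-\beta\delta\,(w\cdot w).
$$
So $\Phi^{-1}(Z)$ is the hypersurface $H$ defined by $f=0$.
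\medskip

1. {\it We have $U_{1}\subset\Phi(H)$.} Let $(a,b,c,d)\in U_{1}$. Then
$a\wedge c\wedge d=a\wedge a\wedge b=0$. As $a\neq 0$, the images of $c$ and $d$
in $V/\mathbb{C}a$ are linearly dependent. Hence $c=\alpha a+\beta w$ and
$d=\gamma a+\delta w$ for some $w\in V$ and some scalars
$\alpha,\beta,\gamma,\delta$. The equation $a\wedge b=c\wedge d$ now reads
$$
a\wedge\bigl(b-(\alpha\delta-\beta\gamma)w\bigr)=0,
$$
so $b-(\alpha\delta-\beta\gamma)w=\lambda a$ for some scalar $\lambda$. Thus
$(a,b,c,d)$ lies in the image of $\Phi$. Since it belongs to $Z$, it lies in
$\Phi(H)$.
\medskip

2. {\it The polynomial $f$ is irreducible.} It has degree $1$ in $\lambda$, so
in any factorization $f=gh$, one factor, say $g$, does not involve $\lambda$.
Then $g$ divides the coefficient $a\cdot a$ of $\lambda$, and therefore involves
only the coordinates of $a$. Consequently, $g$ divides each coefficient of $f$
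viewed as a polynomial in the remaining variables. If $w_{1}$ is the first
coordinate of $w$, the coefficient of $\beta\delta w_{1}^{2}$ is $-1$. So $g$ is
constant.
\medskip

By step 2, the subset $\Phi(H)$ of $Z$ is irreducible. By step 1, $U_{1}$ is an
open subset of $\Phi(H)$. It is non-empty because it contains $(v,v,v,v)$ for
every $v\neq 0$. Hence it is irreducible.
\end{proof}

\section{Irreducibility of the commuting variety}\label{irreducibility}

\begin{theorem}[Sabourin and Yu]\label{main}
For every $p\geq 2$, the commuting variety of
$(\mathrm{so}_{p+2},\mathrm{so}_{p}\times\mathrm{so}_{2})$ is irreducible.
\end{theorem}
\begin{proof}
By Lemma~\ref{coordinates}, we may replace $C(\mathfrak{p})$ by $Z$. Let
$U_{2}$, $U_{3}$, $U_{4}$ be the open subsets of $Z$ defined respectively by
$b\neq 0$, $c\neq 0$, $d\neq 0$. The maps sending $(a,b,c,d)$ to
$$
(b,a,d,c) \ , \qquad (c,d,a,b) \ , \qquad (d,c,b,a)
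$$
preserve the equations \eqref{eq}, and they carry $U_{1}$ onto $U_{2}$, $U_{3}$,
$U_{4}$. By Proposition~\ref{open}, each $U_{j}$ is therefore irreducible.

Fix a non-zero $v\in V$. The point $(v,v,v,v)$ belongs to every $U_{j}$, so the
open subset $U_{1}\cap U_{j}$ of $U_{j}$ is non-empty, and hence dense in
$U_{j}$. It follows that $\overline{U_{1}}$ contains
$U_{1}\cup U_{2}\cup U_{3}\cup U_{4}=Z\setminus\{0\}$. It also contains $0$,
since $(tv,tv,tv,tv)\in U_{1}$ for all $t\neq 0$. Thus $Z=\overline{U_{1}}$ is
irreducible.
\end{proof}

The usual description of $C(\mathfrak{p})$ follows by a standard argument (see
\cite{R} and \cite[Section 3]{P1}), which we include for convenience. It uses
two classical facts from \cite{KR}, neither of which was needed above: $K$ acts
transitively on the Cartan subspaces, and there is a non-empty open subset
$\Omega$ of $\mathfrak{p}$ such that the centralizer $\mathfrak{p}^{X}$ of any
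$X\in\Omega$ is a Cartan subspace.

\begin{corollary}
We have $C(\mathfrak{p})=\overline{K.(\mathfrak{a}\times\mathfrak{a})}$ and
$\dim C(\mathfrak{p})=2p+2$.
\end{corollary}
\begin{proof}
The pairs $(X,Y)\in C(\mathfrak{p})$ with $X\in\Omega$ form a non-empty open
subset, which is dense by Theorem~\ref{main}. For such a pair, $X$ and $Y$ both
lie in the Cartan subspace $\mathfrak{p}^{X}$, so
$(X,Y)\in K.(\mathfrak{a}\times\mathfrak{a})$. Finally, this open subset
projects onto $\Omega$, which has dimension $2p$, with fibers of dimension
$\dim\mathfrak{a}=2$.
\end{proof}

\section{Final remarks}\label{remarks}

In the Clifford algebra of $V$, the equations \eqref{eq} combine into the single
relation $ab=cd$. The symmetries used above are then generated by the reversal
of products and the exchange of the two sides.

For the pair realized by skew-symmetric matrices, the proof of
Theorem~\ref{main} holds word for word over any algebraically closed field of
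characteristic different from $2$. On the other hand, it relies on the second
factor of $\mathfrak{k}$ being $\mathrm{so}_{2}$, and it does not recover the
more general theorem of \cite{Y} and \cite{PY} on
$(\mathrm{so}_{p+q},\mathrm{so}_{p}\times\mathrm{so}_{q})$.

\end{document}
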